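\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathptmx}
\usepackage{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Rpp}{\mathbb{R}_{>0}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Lu}{\mathfrak{L}_{\mathrm{unif}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1}}\par\nopagebreak\noindent\ignorespaces}

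\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Hamilton-Jacobi equations for inference on sparse graphs through a bilinear game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
Motivated by the sparse stochastic block model, Dominguez and Mourrat constructed the solution to a Hamilton-Jacobi equation on the cone of non-negative measures as a limit of finite-dimensional viscosity solutions. We give a short, self-contained proof of their well-posedness theorem. The quadratic non-linearity, convex or not, is the value of a bilinear game in which each player chooses a measure. Up to a small error, passing to finite dimensions amounts to rounding the players' moves, so convergence follows from a pointwise bound on the payoff. The proof needs one hypothesis fewer, and it gives a formula for the solution with no spatial discretization. The Hopf-Lax formula and the extension to kernels of arbitrary sign follow quickly.
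\end{abstract}

\section{Introduction and main results}

Hamilton-Jacobi equations have become a standard way to describe the limit free energy of mean-field disordered systems \cite{book}. For the sparse stochastic block model, the equation proposed in \cite{SBM} is posed on a cone of measures, and its non-linearity is a quadratic form which may be indefinite. Dominguez and Mourrat \cite{DM} gave a meaning to this equation by proving that its finite-dimensional projections are well-posed and that their solutions converge. This paper gives a simpler proof of that result.

We first recall the equation. Let $\M_+$ be the cone of finite non-negative measures on $[-1,1]$, and write $\abs{\mu}$ for the total mass of $\mu\in\M_+$. Fix a continuously differentiable kernel $g:[-1,1]\to\R$, and for finite signed measures $\mu,\nu$ set
\[
G_\mu(x)=\int_{-1}^1 g(xy)\ud\mu(y)\quad\text{and}\quad \ip{\mu}{\nu}=\int_{-1}^1 G_\mu\ud\nu.
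\]
The form $\ip{\cdot}{\cdot}$ is bilinear and symmetric. With $\sC_\infty(G_\mu)=\frac12\ip{\mu}{\mu}$ for $\mu\in\M_+$, the equation is
\begin{equation}\label{e.HJ}
\partial_t f=\sC_\infty(D_\mu f)\quad\text{on }\Rpp\times\M_+,\qquad f(0,\cdot)=\psi.
\end{equation}
Here $D_\mu$ denotes the density of the Gateaux derivative. That is, for each $\nu\in\M_+$, the quotient $s^{-1}(\psi(\mu+s\nu)-\psi(\mu))$ tends to $\int D_\mu\psi(\mu,\cdot)\ud\nu$ as $s\to0$ subject to $\mu+s\nu\in\M_+$.

To project \eqref{e.HJ}, fix an integer $K\geq1$ and let
\[
\D_K=\{i2^{-K}\mid -2^K\leq i<2^K\},\qquad d=\abs{\D_K}=2^{K+1},\qquad \epsilon_K=d^{-1/2}.
\]
We identify $\R^{\D_K}$ with $\R^d$ and use the dual norms
\[
\norm{x}=\frac1d\sum_k\abs{x_k}\quad\text{and}\quad\norm{p}_*=d\max_k\abs{p_k}.
\]
We write $B_r=\{p\mid\norm{p}_*\leq r\}$, and $\Lip$ for the Lipschitz constant relative to $\norm{\cdot}$. A vector $x\in\Rp^d$ encodes the measure $\mu_x^{(K)}=\frac1d\sum_kx_k\delta_k$, and the projected initial condition is $\psi^{(K)}(x)=\psi(\mu^{(K)}_x)$. Let $\pi_K\mu$ be the image of $\mu$ under the rounding map $y\mapsto\max\{k\in\D_K\mid k\leq y\}$, and let $x^{(K)}(\mu)$ be the vector that encodes $\pi_K\mu$. The matrix $G^{(K)}=d^{-2}(g(kk'))_{k,k'\in\D_K}$ then satisfies
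\begin{equation}\label{e.dictionary}
G^{(K)}x^{(K)}(\mu)\cdot x^{(K)}(\nu)=\ip{\pi_K\mu}{\pi_K\nu}.
\end{equation}
The projected non-linearity is given on the cone $\CC_K=G^{(K)}\Rp^d$ by $\sC_K(G^{(K)}x)=\frac12G^{(K)}x\cdot x$.

Given $R>0$, we call a family of functions $\sH_{K,R}:\R^{\D_K}\to\R$, $K\geq1$, an \emph{admissible extension} if each $\sH_{K,R}$ is non-decreasing in every coordinate, agrees with $\sC_K$ on $\CC_K\cap B_R$, and is $V_R$-Lipschitz for $\norm{\cdot}_*$, with $V_R$ independent of $K$. These are the properties required of the extension in \cite{DM}, and Section~\ref{s.finite} gives an explicit family that has them. The projected equation is
\begin{equation}\label{e.HJK}
\partial_tf^{(K)}=\sH_{K,R}\big(\nabla f^{(K)}\big)\quad\text{on }\Rpp\times\Rpp^{\D_K},\qquad f^{(K)}(0,\cdot)=\psi^{(K)},
\end{equation}
with no boundary condition. Solutions are sought in the class $\Lu$ of functions $u:\Rp\times\Rp^d\to\R$ with
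\[
\sup_{t\geq0}\Lip u(t,\cdot)<\infty\quad\text{and}\quad\sup_{t>0,\,x\in\Rp^d}\frac{\abs{u(t,x)-u(0,x)}}{t}<\infty.
\]

To state the hypotheses, fix $a>0$ and let $\A$ be one of the two sets
\begin{equation}\label{e.A}
\{\alpha\in\M_+\mid\abs{\alpha}\leq a\}\qquad\text{or}\qquad\{\alpha\in\M_+\mid\abs{\alpha}=a\}.
\end{equation}
The sets $A_K=x^{(K)}(\A)$ and $\K_K'=G^{(K)}A_K+B_{\epsilon_K}$ are compact and convex. A Lipschitz function is said to \emph{have its gradient in} a set if this is so at almost every point.
\begin{enumerate}[label=\textbf{H\arabic*}]
\item There is $m>0$ such that $g\geq m$.
\item There is $L<\infty$ such that $\abs{\psi(\mu)-\psi(\nu)}\leq L\sup_E\abs{\mu(E)-\nu(E)}$ for all $\mu,\nu\in\M_+$, where $E$ ranges over Borel sets.
\item For every $K\geq1$, the function $\psi^{(K)}$ has its gradient in $\K_K'$.
\end{enumerate}
With the first choice in \eqref{e.A}, these are the hypotheses H1--H3 of \cite{DM}. The second choice gives their stronger hypothesis H3', which matters only for Theorem~\ref{t.kernel}.

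We will see in Lemma~\ref{l.psi} that $\bpsi(\mu)=\lim_{K\to\infty}\psi(\pi_K\mu)$ exists. Of course $\bpsi=\psi$ if $\psi$ is weakly continuous. The proof is built on the value of a game with $n$ rounds,
\begin{equation}\label{e.W}
W_n(t,\mu)=\inf_{\alpha_1\in\A}\sup_{\beta_1\in\A}\cdots\inf_{\alpha_n\in\A}\sup_{\beta_n\in\A}\bigg\{\bpsi\Big(\mu+\frac{t}{2n}\sum_{i=1}^n(\alpha_i+\beta_i)\Big)-\frac{t}{2n}\sum_{i=1}^n\ip{\alpha_i}{\beta_i}\bigg\}.
\end{equation}
The next two statements contain the main results of \cite{DM}, namely Theorems 1.1 and 1.2 there.

\begin{theorem}\label{t.finite}
Assume \textbf{H1}--\textbf{H3}, and fix $R>0$ and an admissible extension. For every $K\geq1$, the equation \eqref{e.HJK} has exactly one viscosity solution $f_R^{(K)}\in\Lu$. For every $t\geq0$, the function $f_R^{(K)}(t,\cdot)$ has its gradient in $\K_K'$, and
\[
\sup_{t>0}\Lip f_R^{(K)}(t,\cdot)=\Lip\psi^{(K)}\leq L.
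\]
\end{theorem}

\begin{theorem}\label{t.main}
Assume \textbf{H1}--\textbf{H3}, and fix $R>L$ and an admissible extension. For all $t\geq0$ and $\mu\in\M_+$, the two limits
\begin{equation}\label{e.main}
f(t,\mu)=\lim_{K\to\infty}f_R^{(K)}\big(t,x^{(K)}(\mu)\big)=\lim_{n\to\infty}W_n(t,\mu)
\end{equation}
exist in $\R$ and are equal. In particular, $f$ depends neither on $R$ nor on the extension. Moreover, as soon as $\epsilon_K\leq R-L$,
\begin{equation}\label{e.rate}
\big\lvert f_R^{(K)}\big(t,x^{(K)}(\mu)\big)-f(t,\mu)\big\rvert\leq(V_R+a)\epsilon_Kt+a\norm{g'}_\infty2^{-K}\big(\abs{\mu}+2at\big).
\end{equation}
\end{theorem}

As in \cite{DM}, the function $f$ is by definition the solution to \eqref{e.HJ}. The same method gives Theorems 1.3--1.5 of \cite{DM}, in the following form. We call $g$ \emph{non-negative definite} if $\ip{\mu}{\mu}\geq0$ for every finite signed measure $\mu$.

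\begin{theorem}\label{t.HL}
Assume \textbf{H1}--\textbf{H3}, and let $g$ be non-negative definite. For all $t>0$ and $\mu\in\M_+$,
\begin{equation}\label{e.HL}
f(t,\mu)=\max_{\nu\in\A}\Big\{\bpsi(\mu+t\nu)-\frac t2\ip{\nu}{\nu}\Big\}=\max_{\nu\in\M_+}\Big\{\bpsi(\mu+t\nu)-\frac t2\ip{\nu}{\nu}\Big\}.
\end{equation}
If $\nu^*$ is a maximizer and $D_\mu\bpsi(\mu+t\nu^*,\cdot)$ exists and equals $G_\eta$ for some $\eta\in\M_+$, then $G_{\nu^*}=G_\eta$.
\end{theorem}

\begin{theorem}\label{t.kernel}
Assume \textbf{H2} and \textbf{H3} with $\A=\{\alpha\in\M_+\mid\abs{\alpha}=a\}$, and let $b\in\R$ be such that $g+b>0$. The kernel $g+b$ and the initial condition $\psi_b(\mu)=\psi(\mu)+ab\abs{\mu}$ satisfy \textbf{H1}--\textbf{H3}. If $\widetilde f_b$ denotes the corresponding solution, then
\begin{equation}\label{e.kernel}
\widetilde f_b(t,\mu)-ab\abs{\mu}-\frac{a^2bt}{2}=\lim_{n\to\infty}W_n(t,\mu),
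\end{equation}
where $W_n$ is built from $g$ and $\psi$. In particular, the left side does not depend on $b$. If $g+b$ is non-negative definite and $t>0$, then \eqref{e.kernel} equals the first maximum in \eqref{e.HL}, and the last assertion of Theorem~\ref{t.HL} holds for maximizers over $\A$ and $\eta\in\A$.
\end{theorem}

Two conventions differ from those of \cite{DM}. First, the projection used there discards an atom at the point $1$, whereas ours rounds it down. Their version of the limit is obtained by applying Theorem~\ref{t.main} to the restriction of $\mu$ to $[-1,1)$. Second, \cite{DM} also assumes that $\psi$ is Lipschitz for the Wasserstein distance (hypothesis H4), which Theorem~\ref{t.main} does not need. That hypothesis is stated for probability measures, but it is applied to pairs of measures of any common mass. Read in this way, it gives $\bpsi=\psi$, and our Hopf-Lax formulas become those of \cite{DM}. Some such reading is needed for \eqref{e.HL} to hold with $\psi$ in place of $\bpsi$. Indeed, $\psi(\mu)=\min\{\lvert\abs{\mu}-1\rvert,\mu([-1,1]\setminus\mathbb{Q})\}$ satisfies \textbf{H2} and vanishes on probability measures and on each $\mu_x^{(K)}$, so that $f=0$, although $\psi$ takes positive values.

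We now compare the argument with earlier work. The only previous proof that we know of is that of \cite{DM}. It adapts methods of Mourrat \cite{M} and of Chen and Xia \cite{CXcone,CXspin}, which remain in use for the related equations from spin glasses \cite{BM,CHI}. In finite dimensions, it relies on Perron's method and on four arguments by doubling of variables, for comparison, the Lipschitz bound, the boundary and the gradient constraint. Convergence is then proved by transporting test functions between dimensions and applying a localized comparison principle. Here we double the variables once. A single iteration scheme gives existence, and it preserves the Lipschitz bound and the gradient constraint because it commutes with translations. We never compare equations in different dimensions: each projection is compared with \eqref{e.W} by rounding the payoff.

The finite-dimensional tools are classical, and we prove them in the form needed. Approximation by discrete-time games goes back to Fleming \cite{F}. Inf-sup representations of Lipschitz non-linearities and the associated formulas for viscosity solutions were developed in \cite{ES,S}, and our convergence proof for the scheme is that of Barles and Souganidis \cite{BS}. Crandall and Lions \cite{CL2} used games to construct solutions in infinite dimensions. Doubling of variables comes from \cite{CL}. The idea of pushing contact points away from the boundary comes from \cite{CN,Sbdy} and is used in \cite{CXcone,DM}; we place the barrier directly in the comparison argument. The way we change the non-linearity in Step 1 of the proof of Theorem~\ref{t.main} follows the proof of independence of $R$ in \cite{DM}. What we have not seen elsewhere is the use of the bilinear game in Lemma~\ref{l.game}, and the resulting formula \eqref{e.main}. This formula is one answer to the question in \cite{DM} of a more intrinsic description of $f$, although we do not develop a viscosity theory on $\M_+$. Other representations for non-convex problems of this kind use critical points \cite{DMcrit} or partial convexity of the initial condition \cite{CM}.

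Section~\ref{s.finite} introduces the game and proves Theorem~\ref{t.finite}, and Section~\ref{s.limit} proves Theorem~\ref{t.main}. Both rest on Proposition~\ref{p.scheme}, which is proved in Appendix~\ref{s.app}. Beyond calculus, these three parts use only Rademacher's theorem, the Arzel\`a-Ascoli theorem and the separation of convex sets. Theorems~\ref{t.HL} and~\ref{t.kernel} are deduced in Sections~\ref{s.HL} and~\ref{s.kernel}.

\section{The finite-dimensional equations as games}\label{s.finite}

In this section we write the non-linearities as values of games and prove Theorem~\ref{t.finite}. We will often use that infima and suprema preserve inequalities and commute with the addition of constants. In particular, if two payoffs differ by at most $c$ everywhere, then so do their iterated inf-sup values.

Let $Y$ and $Z$ be non-empty sets, and let $v:Y\times Z\to\Rp^d$ and $\ell:Y\times Z\to\R$ be such that $\norm{v}\leq V$ and
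\begin{equation}\label{e.form}
\sH(p)=\inf_{y\in Y}\sup_{z\in Z}\big\{p\cdot v(y,z)-\ell(y,z)\big\}
\end{equation}
is finite for every $p\in\R^d$. Then $\sH$ is non-decreasing and $V$-Lipschitz for $\norm{\cdot}_*$. Conversely, every function with these two properties has the form \eqref{e.form}. Indeed, take $Y=\R^d$ and $Z=\{z\in\Rp^d\mid\norm{z}\leq V\}$. Writing $(\cdot)_+$ for the coordinatewise positive part, we have
\[
\sH(p)\leq\sH\big(y+(p-y)_+\big)\leq\sH(y)+V\norm{(p-y)_+}_*=\sup_{z\in Z}\big\{\sH(y)+(p-y)\cdot z\big\},
\]
with equality for $y=p$. So \eqref{e.form} holds with $v(y,z)=z$ and $\ell(y,z)=y\cdot z-\sH(y)$.

For the quadratic non-linearity there is a much more useful game. Define
\begin{equation}\label{e.F}
\sF_K(p)=\inf_{y\in A_K}\sup_{z\in A_K}\Big\{p\cdot\frac{y+z}{2}-\frac12G^{(K)}y\cdot z\Big\}.
\end{equation}
This has the form \eqref{e.form} with $V=a$.

\begin{lemma}\label{l.game}
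For every $x\in A_K$, we have $\sF_K(G^{(K)}x)=\frac12G^{(K)}x\cdot x$.
\end{lemma}

\begin{proof}
For $p=G^{(K)}x$, the symmetry of $G^{(K)}$ turns the expression in braces into
\[
\frac12G^{(K)}x\cdot x-\frac12G^{(K)}(y-x)\cdot(z-x).
\]
The choice $y=x$ gives the upper bound, and the choice $z=x$ gives the lower bound.
\end{proof}

Under \textbf{H1}, we have $\norm{G^{(K)}x}_*\geq m\norm{x}$ for $x\in\Rp^d$. Using $\{x\in\Rp^d\mid\norm{x}\leq R/m\}$ in place of $A_K$ in \eqref{e.F} therefore produces an admissible extension, with $V_R=R/m$.

We next consider, for $\sH$ as in \eqref{e.form}, the equation
\begin{equation}\label{e.general}
\partial_tu=\sH(\nabla u)\quad\text{on }\Rpp\times\Rpp^d.
\end{equation}
A continuous function $u:\Rp\times\Rp^d\to\R$ is a \emph{subsolution} if $\partial_t\phi\leq\sH(\nabla\phi)$ at each local maximum of $u-\phi$ in $\Rpp\times\Rpp^d$, for every $\phi$ that is smooth near that point. It is a \emph{supersolution} if the reverse inequality holds at local minima, and a \emph{viscosity solution} if it is both. One round of the game, of duration $h\geq0$, acts on functions $w:\Rp^d\to\R$ by
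\[
S_hw(x)=\inf_{y\in Y}\sup_{z\in Z}\big\{w\big(x+hv(y,z)\big)-h\ell(y,z)\big\}.
\]
Since $v$ takes values in $\Rp^d$, the game never leaves the orthant. This is why no boundary condition appears.

\begin{proposition}\label{p.scheme}
Let $\sH$ be as in \eqref{e.form}, and let $u_0:\Rp^d\to\R$ be a Lipschitz function with its gradient in a compact convex set $P$. Then \eqref{e.general} has exactly one viscosity solution $u\in\Lu$ with $u(0,\cdot)=u_0$, and the following hold for all $t\geq0$ and $x\in\Rp^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $u(t,\cdot)$ has its gradient in $P$.
\item We have $u(t,x)=\lim_{n\to\infty}(S_{t/n})^nu_0(x)$.
\item If $\widetilde u$ is the solution with initial condition $u_0$ for another non-linearity $\widetilde\sH$ of the form \eqref{e.form}, then $\abs{u(t,x)-\widetilde u(t,x)}\leq t\sup_P\abs{\sH-\widetilde\sH}$.
\end{enumerate}
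\end{proposition}

The proof is in Appendix~\ref{s.app}. It starts from the elementary fact, checked in Lemma~\ref{l.gradient}, that a Lipschitz function $w$ has its gradient in $P$ if and only if
\begin{equation}\label{e.support}
w(x)-w(x')\leq\max_{p\in P}p\cdot(x-x')\quad\text{for all }x,x'\in\Rp^d.
\end{equation}
For $P=B_r$, this condition says that $\Lip w\leq r$.

\begin{proof}[Proof of Theorem~\ref{t.finite}]
Let $L_K=\Lip\psi^{(K)}$. Since $\abs{\mu_x^{(K)}(E)-\mu_{x'}^{(K)}(E)}\leq\norm{x-x'}$, hypothesis \textbf{H2} gives $L_K\leq L$. The function $\sH_{K,R}$ is non-decreasing and Lipschitz, so it has the form \eqref{e.form}. Proposition~\ref{p.scheme} with $P=\K_K'\cap B_{L_K}$ gives existence, uniqueness, the gradient constraint and the bound $\Lip f_R^{(K)}(t,\cdot)\leq L_K$. Letting $t\to0$ shows that the supremum of these Lipschitz constants equals $L_K$.
\end{proof}

\section{Convergence of the finite-dimensional solutions}\label{s.limit}

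In this section we prove Theorem~\ref{t.main}. Rounding moves each point by at most $2^{-K}$, so for $\mu\in\M_+$,
\begin{equation}\label{e.round}
\norm{G_{\pi_K\mu}-G_\mu}_\infty\leq\norm{g'}_\infty2^{-K}\abs{\mu}.
\end{equation}
The next lemma shows that this estimate also controls the effect of rounding on the initial condition.

\begin{lemma}\label{l.psi}
Under \textbf{H2} and \textbf{H3}, the limit $\bpsi(\mu)=\lim_{K\to\infty}\psi(\pi_K\mu)$ exists for every $\mu\in\M_+$. It equals $\psi(\mu)$ if $\mu$ is supported on some $\D_K$, and for all $\mu,\nu\in\M_+$,
\begin{equation}\label{e.psi}
\abs{\bpsi(\mu)-\bpsi(\nu)}\leq a\norm{G_\mu-G_\nu}_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\mu$ and $\nu$ are supported on $\D_K$. They are then fixed by $\pi_J$ for every $J\geq K$. Applying \eqref{e.support} to $\psi^{(J)}$ and $P=\K_J'$, and using \eqref{e.dictionary}, we get
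\[
\psi(\mu)-\psi(\nu)\leq\sup_{\alpha\in\A}\ip{\pi_J\alpha}{\mu-\nu}+\epsilon_J\big(\abs{\mu}+\abs{\nu}\big)\leq a\norm{G_\mu-G_\nu}_\infty+\epsilon_J\big(\abs{\mu}+\abs{\nu}\big).
\]
Letting $J\to\infty$ gives $\abs{\psi(\mu)-\psi(\nu)}\leq a\norm{G_\mu-G_\nu}_\infty$ for such measures. By \eqref{e.round}, the sequence $(\psi(\pi_K\mu))_K$ is therefore Cauchy for every $\mu\in\M_+$, and the inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $u^{(K)}$ be the solution to \eqref{e.general} with non-linearity $\sF_K$ and initial condition $\psi^{(K)}$. We compare it first with $f_R^{(K)}$ and then with $W_n$.

\step{1: changing the non-linearity.}
Suppose that $\epsilon_K\leq R-L$. Each $p\in\K_K'\cap B_L$ is within $\epsilon_K$ of a point $q=G^{(K)}x$ with $x\in A_K$. This point lies in $\CC_K\cap B_R$, so $\sH_{K,R}(q)=\sC_K(q)=\sF_K(q)$ by Lemma~\ref{l.game}. Hence $\abs{\sH_{K,R}(p)-\sF_K(p)}\leq(V_R+a)\epsilon_K$. Proposition~\ref{p.scheme}(iii) with $P=\K_K'\cap B_L$ gives
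\begin{equation}\label{e.step1}
\big\lvert f_R^{(K)}(t,\cdot)-u^{(K)}(t,\cdot)\big\rvert\leq(V_R+a)\epsilon_Kt.
\end{equation}

\step{2: rounding the moves.}
Fix $(t,\mu)$, let $S_h$ be the operator of the game \eqref{e.F}, and set $W_{n,K}=(S_{t/n})^n\psi^{(K)}(x^{(K)}(\mu))$. The map $x^{(K)}$ is linear and sends $\A$ onto $A_K$, so we may write the moves in round $i$ as $x^{(K)}(\alpha_i)$ and $x^{(K)}(\beta_i)$ with $\alpha_i,\beta_i\in\A$. By \eqref{e.dictionary},
\[
W_{n,K}=\inf_{\alpha_1\in\A}\sup_{\beta_1\in\A}\cdots\inf_{\alpha_n\in\A}\sup_{\beta_n\in\A}\bigg\{\bpsi(\pi_K\rho)-\frac{t}{2n}\sum_{i=1}^n\ip{\pi_K\alpha_i}{\pi_K\beta_i}\bigg\},
\]
where $\rho=\mu+\frac{t}{2n}\sum_{i=1}^n(\alpha_i+\beta_i)$. This is \eqref{e.W} with every measure rounded. Since $\abs{\rho}\leq\abs{\mu}+at$, the bounds \eqref{e.round} and \eqref{e.psi} give
\begin{align*}
\abs{\bpsi(\pi_K\rho)-\bpsi(\rho)}&\leq a\norm{g'}_\infty2^{-K}\big(\abs{\mu}+at\big),\\
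\abs{\ip{\pi_K\alpha_i}{\pi_K\beta_i}-\ip{\alpha_i}{\beta_i}}&\leq2a^2\norm{g'}_\infty2^{-K}.
\end{align*}
The two payoffs thus differ by at most $r_K=a\norm{g'}_\infty2^{-K}(\abs{\mu}+2at)$, and so
\[
\abs{W_{n,K}-W_n(t,\mu)}\leq r_K\quad\text{for all }n,K\geq1.
\]
By Proposition~\ref{p.scheme}(ii), $W_{n,K}$ tends to $u^{(K)}(t,x^{(K)}(\mu))$ as $n\to\infty$. Both $\liminf_nW_n(t,\mu)$ and $\limsup_nW_n(t,\mu)$ are therefore within $r_K$ of this number. Since $r_K\to0$, they are finite and equal, and
\[
\Big\lvert u^{(K)}\big(t,x^{(K)}(\mu)\big)-\lim_{n\to\infty}W_n(t,\mu)\Big\rvert\leq r_K.
\]
Together with \eqref{e.step1}, this proves \eqref{e.main} and \eqref{e.rate}.
\end{proof}

\section{Hopf-Lax formula for non-negative definite kernels}\label{s.HL}

When the non-linearity is convex, one player suffices, and the $n$ rounds collapse to one.

\begin{proof}[Proof of Theorem~\ref{t.HL}]
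Replace \eqref{e.F} by $\sF_K(p)=\sup_{z\in A_K}\{p\cdot z-\frac12G^{(K)}z\cdot z\}$, which again has the form \eqref{e.form} with $V=a$. Lemma~\ref{l.game} still holds, because $G^{(K)}$ is non-negative definite and
\[
G^{(K)}x\cdot z-\frac12G^{(K)}z\cdot z=\frac12G^{(K)}x\cdot x-\frac12G^{(K)}(z-x)\cdot(z-x).
\]
The two steps in the proof of Theorem~\ref{t.main} apply with the same bounds, and give
\[
f(t,\mu)=\lim_{n\to\infty}\ \sup_{\nu_1,\ldots,\nu_n\in\A}\bigg\{\bpsi\Big(\mu+\frac tn\sum_{i=1}^n\nu_i\Big)-\frac{t}{2n}\sum_{i=1}^n\ip{\nu_i}{\nu_i}\bigg\}.
\]
By convexity, replacing every $\nu_i$ by the average $\frac1n\sum_j\nu_j\in\A$ does not decrease the payoff. Thus $f(t,\mu)$ is the supremum over $\A$ of the functional in \eqref{e.HL}. The map $\nu\mapsto G_\nu$ is continuous from the weak topology to the uniform norm, since the functions $G_\nu$, $\nu\in\A$, are equi-Lipschitz. By \eqref{e.psi}, the functional is continuous on the weakly compact set $\A$, so the supremum is attained. Hypothesis \textbf{H3} remains true when $\A$ is replaced by $\{\alpha\in\M_+\mid\abs{\alpha}\leq a'\}$ for any $a'\geq a$, and this does not change the first limit in \eqref{e.main}. The supremum over $\M_+$ therefore has the same value.

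The last assertion is a first-order condition, as in \cite{DM}. Comparing $\nu^*$ with $\nu^*+s\eta$ and with $(1-s)\nu^*$ as $s\downarrow0$ gives $\ip{\eta-\nu^*}{\eta}\leq0\leq\ip{\eta-\nu^*}{\nu^*}$. Hence $\ip{\eta-\nu^*}{\eta-\nu^*}=0$. By the Cauchy-Schwarz inequality, $G_\eta(x)-G_{\nu^*}(x)=\ip{\eta-\nu^*}{\delta_x}=0$ for every $x\in[-1,1]$.
\end{proof}

\section{The equation with a kernel of arbitrary sign}\label{s.kernel}

When all moves have the same mass, adding a constant to the kernel adds a constant to the payoff.

\begin{proof}[Proof of Theorem~\ref{t.kernel}]
Hypotheses \textbf{H1} and \textbf{H2} clearly hold for $(g+b,\psi_b)$. Passing from $(g,\psi)$ to $(g+b,\psi_b)$ adds $ab/d$ to every coordinate of $\nabla\psi^{(K)}$, and also to every coordinate of $G^{(K)}x$ for $x\in A_K$. So \textbf{H3} is preserved. Whatever the moves, the payoff in \eqref{e.W} changes by
\[
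ab\big(\abs{\mu}+at\big)-\frac{a^2bt}{2}=ab\abs{\mu}+\frac{a^2bt}{2},
\]
so \eqref{e.kernel} follows from Theorem~\ref{t.main}. On $\A$, the functional in \eqref{e.HL} changes by the same constant. Finally, $D_\mu\bpsi$ and the functions $G_\nu$, $\nu\in\A$, all change by $ab$. The remaining claims thus follow from Theorem~\ref{t.HL} applied to $(g+b,\psi_b)$.
\end{proof}

\appendix

\section{Hamilton-Jacobi equations on the orthant}\label{s.app}

In this appendix we prove Proposition~\ref{p.scheme}. We begin with the criterion \eqref{e.support} and a comparison principle.

\begin{lemma}\label{l.gradient}
Let $P\subset\R^d$ be non-empty, compact and convex. A Lipschitz function $w:\Rp^d\to\R$ has its gradient in $P$ if and only if \eqref{e.support} holds. In that case, $\nabla\phi(x)\in P$ whenever $\phi$ is smooth and $w-\phi$ has a local extremum at $x\in\Rpp^d$.
\end{lemma}

\begin{proof}
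Write $\sigma(e)=\max_{p\in P}p\cdot e$. By separation, $q\in P$ if and only if $q\cdot e\leq\sigma(e)$ for all $e\in\R^d$. So \eqref{e.support} implies that $\nabla w\in P$ at each interior point of differentiability. Conversely, let $w$ have its gradient in $P$, and let $\zeta$ be a smooth probability density with compact support in $\Rpp^d$. For $s>0$, the smooth function $x\mapsto\int w(x+se)\zeta(e)\ud e$ has its gradient in $P$ by convexity. It satisfies \eqref{e.support} by the mean value theorem, and we let $s\to0$.

At a local minimum of $w-\phi$, we have $\phi(x+se)-\phi(x)\leq w(x+se)-w(x)\leq s\sigma(e)$ for small $s>0$. At a local maximum, we have $\phi(x)-\phi(x-se)\leq w(x)-w(x-se)\leq s\sigma(e)$. In both cases, $\nabla\phi(x)\cdot e\leq\sigma(e)$ for every $e$.
\end{proof}

\begin{lemma}\label{l.comparison}
Let $\sH$ be non-decreasing and $V$-Lipschitz for $\norm{\cdot}_*$. If $u\in\Lu$ is a subsolution and $w\in\Lu$ is a supersolution to \eqref{e.general} with $u(0,\cdot)\leq w(0,\cdot)$, then $u\leq w$.
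\end{lemma}

\begin{proof}
The barrier $\chi(x)=\frac1d\sum_k(x_k+1/x_k)$ has compact sublevel sets in $\Rpp^d$. Each coordinate of $\nabla\chi$ is at most $1/d$, and $\norm{(1/d,\ldots,1/d)}_*=1$. The assumptions on $\sH$ therefore give, for $p\in\R^d$ and $\delta>0$,
\begin{equation}\label{e.barrier}
\sH(p+\delta\nabla\chi)\leq\sH(p)+\delta V\quad\text{and}\quad\sH(p-\delta\nabla\chi)\geq\sH(p)-\delta V.
\end{equation}
Suppose that $u(t_0,x_0)>w(t_0,x_0)$. By continuity, we may assume that $x_0\in\Rpp^d$. Fix $T>t_0$. For $\lambda\geq1$, $t\in[0,T)$, $t'\in[0,T]$ and $x,x'\in\Rpp^d$, set
\[
\Phi_\lambda=u(t,x)-w(t',x')-\frac\lambda2\big(\abs{t-t'}^2+\abs{x-x'}^2\big)-\delta\Big(\chi(x)+\chi(x')+2Vt+\frac{1}{T-t}\Big),
\]
where $\abs{\cdot}$ is the Euclidean norm. Choose $\delta>0$ so small that $c=\Phi_\lambda(t_0,x_0,t_0,x_0)$, which does not depend on $\lambda$, is positive.

Since $u,w\in\Lu$ and $u(0,\cdot)\leq w(0,\cdot)$, there is $C$ such that $u(t,x)-w(t',x')\leq C+C\abs{x-x'}$ for $t,t'\leq T$. As $C\abs{x-x'}\leq C^2+\frac\lambda4\abs{x-x'}^2$, every point with $\Phi_\lambda\geq c$ satisfies
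\[
\frac\lambda4\big(\abs{t-t'}^2+\abs{x-x'}^2\big)+\delta\Big(\chi(x)+\chi(x')+\frac1{T-t}\Big)\leq C+C^2.
\]
So $\Phi_\lambda$ has a maximizer $(t,x,t',x')$, which lies in a compact subset of the domain that does not depend on $\lambda$. Along a sequence $\lambda\to\infty$, the points $(t,x)$ and $(t',x')$ have a common limit $(t_\infty,x_\infty)$ with $t_\infty<T$. At this limit $u-w\geq c$, so $t_\infty>0$.

We can thus fix $\lambda$ for which $t,t'\in(0,T)$. With $p=\lambda(x-x')$, the two viscosity inequalities and \eqref{e.barrier} give
\begin{align*}
\lambda(t-t')+2\delta V+\frac{\delta}{(T-t)^2}&\leq\sH\big(p+\delta\nabla\chi(x)\big)\leq\sH(p)+\delta V,\\
\lambda(t-t')&\geq\sH\big(p-\delta\nabla\chi(x')\big)\geq\sH(p)-\delta V.
\end{align*}
Subtracting yields $\delta/(T-t)^2\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.scheme}]
Uniqueness follows from Lemma~\ref{l.comparison}. We construct the solution as a limit of iterates of $S_h$, and then prove (iii).

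\step{1: compactness.}
Suppose that $w$ satisfies \eqref{e.support}, and let $r=\max_{p\in P}\norm{p}_*$. For all moves $(y,z)$, with $v=v(y,z)$,
\[
\abs{w(x+hv)-w(x)}\leq rVh\quad\text{and}\quad w(x+hv)\leq w(x'+hv)+\max_{p\in P}p\cdot(x-x').
\]
The first bound gives $\abs{S_hw-w-h\sH(0)}\leq rVh$, and the second shows that $S_hw$ again satisfies \eqref{e.support}. For $h>0$, let $u_h$ be equal to $(S_h)^nu_0$ at time $nh$ for each integer $n\geq0$, and affine in time in between. By induction, $u_h(t,\cdot)$ satisfies \eqref{e.support} for every $t$, and $u_h$ is Lipschitz in time with constant $\abs{\sH(0)}+rV$. By the Arzel\`a-Ascoli theorem, every sequence $h\to0$ has a subsequence along which $u_h$ converges locally uniformly. The limit $u$ is continuous, belongs to $\Lu$, equals $u_0$ at time zero, and satisfies (i).

\step{2: identifying the limit.}
Let $u-\phi$ have a local maximum at $(t^*,x^*)\in\Rpp\times\Rpp^d$. After adding $\abs{t-t^*}^2+\abs{x-x^*}^2$ to $\phi$, this point is the only maximizer in a closed ball $N\subset\Rpp\times\Rpp^d$ centered at it. Let $(t_h,x_h)$ maximize $u_h-\phi$ among the points of $N$ whose time is an integer multiple of $h$. By uniform convergence, $(t_h,x_h)\to(t^*,x^*)$ along the subsequence. For small $h$, all the points $(t_h-h,x_h+hv(y,z))$ lie in $N$, so
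\begin{align*}
u_h(t_h-h,x_h+hv)-u_h(t_h,x_h)&\leq\phi(t_h-h,x_h+hv)-\phi(t_h,x_h)\\
&=h\big(\nabla\phi\cdot v-\partial_t\phi\big)(t_h,x_h)+O(h^2),
\end{align*}
uniformly in $(y,z)$. Subtract $h\ell(y,z)$ and apply $\inf_y\sup_z$. The left side becomes zero, since $u_h(t_h,\cdot)=S_hu_h(t_h-h,\cdot)$. Hence
\[
0\leq\big(\sH(\nabla\phi)-\partial_t\phi\big)(t_h,x_h)+O(h),
\]
and letting $h\to0$ shows that $u$ is a subsolution. The same argument at a local minimum, with the inequalities reversed, shows that $u$ is a supersolution. By uniqueness, the whole family $u_h$ converges to $u$ as $h\to0$. Taking $h=t/n$ gives (ii) for $t>0$, and (ii) is trivial for $t=0$.

\step{3: dependence on the non-linearity.}
Let $\theta=\sup_P\abs{\sH-\widetilde\sH}$. By (i) and Lemma~\ref{l.gradient}, we have $\nabla\phi\in P$ at each local extremum of $u-\phi$ in $\Rpp\times\Rpp^d$. Thus $u-\theta t$ is a subsolution and $u+\theta t$ is a supersolution for $\widetilde\sH$. Lemma~\ref{l.comparison} gives $u-\theta t\leq\widetilde u\leq u+\theta t$, which is (iii).
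\end{proof}

\end{document}
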